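\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Improved approximation for two-level and multilevel facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give new approximation algorithms for metric uncapacitated facility location with a fixed number of levels, where each client must be routed through one open facility of every level. For two levels we obtain a randomized $(1.635+\epsilon)$-approximation. The best previous ratio was Zhang's $1.77$ from 2003, and the known hardness bound is $1.539$. For three, four and five levels we obtain the ratios $1.844$, $1.961$ and $2.054$, in place of $1.97$, $2.09$ and $2.19$.

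Our approach separates the choice of top-level facilities from the choice of the facilities below them. The second choice is a problem of collecting a submodular gain with no loss in a linear opening cost. For two levels we solve it by a mixture of independent and iterative rounding, whose losses are charged to different legs of the client's path.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the uncapacitated facility location problem, we open facilities in a metric space so as to minimize the sum of their opening costs and the distances from the clients to the nearest open facility. Guha and Khuller \cite{GK99} showed that it is hard to approximate within any factor below $1.463$. A long sequence of algorithms, including \cite{STA97,CS03,BA10,Li13}, approached this bound, and it has recently been attained \cite{OAI26,HMM26}.

Distribution networks usually have several tiers: goods travel from a plant to a warehouse, and only then to the customer. This leads to the \emph{$k$-level} problem, in which each client pays for a path that visits an open facility of each of the levels $1,\dots,k$ in order. Already the case $k=2$ is not well understood. In 2003, Zhang \cite{Zhang06} gave a $1.77$-approximation for it, and to our knowledge this ratio has not been improved since. Krishnaswamy and Sviridenko \cite{KS12} proved, under a standard complexity assumption, that no ratio below $1.539$ is possible. Thus two levels are strictly harder than one.

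\subsection{Our Contribution}

Our main result is a randomized $(1.635+\epsilon)$-approximation for two-level facility location, for every fixed $\epsilon>0$ (Theorem~\ref{thm:two}). This removes more than half of the gap between the known bounds. We do not close the gap, and the exact threshold remains open.

The same framework applies to any fixed number $k\ge3$ of levels. Define
\begin{equation}
\label{eq:ck}
c_1=1,\qquad c_{a+1}=1-e^{-c_a},
\end{equation}
and let $\gamma_k$ be the solution of $\gamma=1+2e^{-c_k\gamma}$. We obtain a $(\gamma_k+\epsilon)$-approximation (Theorem~\ref{thm:many}). Table~\ref{tab:ratios} compares these guarantees with the previous ones.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
Number of levels & 2 & 3 & 4 & 5\\
\hline
Previous & $1.77$ \cite{Zhang06} & $1.97$ \cite{BLR13} & $2.09$ \cite{BLR13} & $2.19$ \cite{BLR13}\\
This paper & $1.635+\epsilon$ & $1.844$ & $1.961$ & $2.054$\\
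\hline
\end{tabular}
\caption{Approximation ratios for multilevel facility location}
\label{tab:ratios}
\end{table}

The difficulty with two levels is that a client can be unlucky twice. Even if one of its top-level facilities is open, the facility leading to it may be closed. Our main new ingredient is a rounding in which the second failure effectively doubles the client's cost, while the first one triples it. Independent rounding pays for the second failure with a detour proportional to the leg between the two levels. Iterative rounding pays with a detour proportional to the leg at the client. A suitable mixture of the two has a loss that depends only on the total length.

The second ingredient is a partial enumeration built into the linear program. It makes any one additional path almost free once its top-level facility is open. We can then guarantee short backup paths without disturbing the rounding of the lower levels.

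\subsection{Related Work}

Shmoys, Tardos and Aardal \cite{STA97} gave the first constant-factor approximation for two levels. Aardal, Chudak and Shmoys \cite{ACS99} obtained the ratio $3$ for any number of levels, and Ageev, Ye and Zhang \cite{AYZ04} obtained $2.43$ for two levels. Zhang \cite{Zhang06} reached $1.77$ by a greedy algorithm whose steps are themselves computed approximately.

Byrka and Rybicki \cite{BR12} introduced a relaxation on a forest of paths and rounded it by the method of Garg, Konjevod and Ravi \cite{GKR00}. Byrka, Li and Rybicki \cite{BLR13} improved the resulting ratios by randomizing a scaling parameter. These two papers are the closest to ours. We strengthen their relaxation, and the recursion \eqref{eq:ck} comes from their analysis. Like them, we round the top level by the clustering of Chudak and Shmoys \cite{CS03}, with the scaling and the ordering of Byrka and Aardal \cite{BA10}. Our bound on the backup distance is an analogue of those in \cite{BA10,Li13}, and the reduction to step functions in Lemma~\ref{lem:routing} follows Li \cite{Li13}.

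Our iterative rounding adapts to paths the algorithm and the potential function of Byrka et al.\ \cite{BGH26a,BGH26b} for $k$-median. We use proportional updates, as do Hajiaghayi, Mahdian and Mirrokni \cite{HMM26}. Guarantees that lose a factor $1-1/e$ on a submodular gain and nothing on a linear term were proved in general form by Sviridenko, Vondr\'ak and Ward \cite{SVW17}; Lemma~\ref{lem:independent} gives a guarantee of this kind. Enumerating a few expensive elements is a standard device, used for example in \cite{KMN99}. We prove everything that we need from these papers.

\section{Preliminaries}
\label{sec:prelim}

We begin with the problem and its relaxation. Throughout, $(a)_+=\max(a,0)$.

\subsection{Multilevel Facility Location}

We are given a nonempty set of clients and disjoint nonempty sets of facilities $\cF_1,\dots,\cF_k$, all in a metric space with distance $d$. Let $n$ be the total number of points. Facility $i$ has an opening cost $f_i\ge0$, and $f(S)=\sum_{i\in S}f_i$. A \emph{path} is a tuple $P=(i_1,\dots,i_k)\in\cF_1\times\dots\times\cF_k$. Its \emph{inner length} and its length for a client $j$ are
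\[
h(P)=\sum_{a=1}^{k-1}d(i_a,i_{a+1}),\qquad \ell_j(P)=d(j,i_1)+h(P).
\]
For a set $S$ of facilities, let $D_j(S)$ be the minimum of $\ell_j(P)$ over the paths contained in $S$. The goal is to minimize $f(S)+\sum_jD_j(S)$. We denote the minimum by $\OPT$.

\subsection{Hubs and the Linear Program}

Fix an integer $K\ge1$. A \emph{hub} is a set $Q$ of at most $K+k$ facilities that contains at least one facility of every level and exactly one facility $t_Q$ of level $k$. Let $h_Q$ be the smallest inner length of a path contained in $Q$. A path $P$ is \emph{eligible} for $Q$ if it ends in $t_Q$, satisfies $h(P)\ge h_Q$, and each of its facilities outside $Q$ costs at most $f(Q)/K$.

The suffixes $(i_a,\dots,i_k)$ of the eligible paths form a tree $\cT_Q$, in which the parent of a suffix is obtained by deleting its first facility. The leaves are the eligible paths. We regard the trees of different hubs as disjoint, and denote the root of $\cT_Q$ simply by $Q$. The root has price $p_Q=f(Q)$. Any other node $v$, with first facility $i$, has price $p_v=f_i$ if $i\notin Q$ and $p_v=0$ otherwise. We consider the linear program
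\begin{equation}
\label{eq:lp}
\begin{aligned}
\min\quad &\sum_vp_vy_v+\sum_j\sum_{\text{leaves }P}\ell_j(P)\,x_{jP}\\
\text{s.t.}\quad &\textstyle\sum_Qx_{jQ}=1 &&\text{for every client }j,\\
&\textstyle x_{jv}=\sum_{u\text{ child of }v}x_{ju} &&\text{for every }j\text{ and every non-leaf }v,\\
&y_u\le y_v &&\text{for every child }u\text{ of }v,\\
&0\le x_{jv}\le y_v\le1 &&\text{for every }j\text{ and }v.
\end{aligned}
\end{equation}
It has size $n^{O(K+k)}$. The following lemma is proved in the Appendix.

\begin{lemma}
\label{lem:relax}
The optimum of \eqref{eq:lp} is at most $\OPT$.
\end{lemma}

Fix an optimal solution $(x,y)$ and discard all nodes with $y_v=0$. Let $F=\sum_vp_vy_v$, and put $\theta_{jQ}=x_{jQ}/y_Q\in[0,1]$. If $x_{jQ}>0$, we say that $j$ \emph{uses} $Q$, and we define its average length there by
\[
\ell_{jQ}=\frac1{x_{jQ}}\sum_{\text{leaves }P\text{ of }\cT_Q}x_{jP}\,\ell_j(P).
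\]
Note that $\ell_{jQ}\ge d(j,t_Q)$ and $\ell_{jQ}\ge h_Q$. The fractional connection cost of $j$ is $L_j=\sum_Qx_{jQ}\ell_{jQ}$, and $F+\sum_jL_j\le\OPT$.

Whenever $j$ uses $Q$, we also fix an eligible path $P_{jQ}$ with $\ell_j(P_{jQ})\le\ell_{jQ}$. By eligibility,
\begin{equation}
\label{eq:repair}
f(P_{jQ}\setminus Q)\le\frac kK\,f(Q).
\end{equation}

\section{Reduction to a Single Hub}
\label{sec:reduction}

Both of our results rest on a reduction to the following problem. A hub is open, and we must choose further facilities below it at no more than their fractional cost. A client that could otherwise connect at cost $b$ gains $(b-D_j(S))_+$ from the chosen set $S$. Since $b$ is not known in advance, we ask for a guarantee for all values of $b$ at once.

\begin{definition}
\label{def:sampler}
Let $0<\eta<1$ and $\kappa\ge1$. An \emph{$(\eta,\kappa)$-sampler} for a hub $Q$ is a polynomial-time procedure that returns a random set $S\supseteq Q$ such that
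\begin{equation}
\label{eq:sampler-cost}
\E[f(S)]\le\frac1{y_Q}\sum_{v\in\cT_Q}p_vy_v,
\end{equation}
and, for every client $j$ that uses $Q$ and every $b\ge0$,
\begin{equation}
\label{eq:sampler-gain}
\E[(b-D_j(S))_+]\ge\theta_{jQ}\bigl[\eta\,(b-\ell_{jQ})_++(1-\eta)(b-\kappa\ell_{jQ})_+\bigr].
\end{equation}
\end{definition}

Fix a scaling parameter $\gamma\in(1,3]$. We describe client $j$ by the nondecreasing step function
\[
X_j(\tau)=\gamma\sum_{Q:\ \ell_{jQ}\le\tau}x_{jQ},\qquad\text{for which}\qquad\int_0^\infty(\gamma-X_j(\tau))\,d\tau=\gamma L_j.
\]
Let $\Pi_j$ be a random variable with values in $[0,\infty]$ and
\[
\Pr[\Pi_j>\tau]=\exp\bigl(-\eta X_j(\tau)-(1-\eta)X_j(\tau/\kappa)\bigr).
\]
Finally, define the \emph{backup distance}
\[
b_j=\int_0^\infty\beta(X_j(\tau))\,d\tau,\qquad\text{where}\qquad
\beta(x)=\begin{cases}3-x&\text{if }x<1,\\ \gamma-x&\text{if }x\ge1.\end{cases}
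\]
The reduction is the following theorem.

\begin{theorem}
\label{thm:reduction}
Suppose that every hub has an $(\eta,\kappa)$-sampler. Then there is a randomized polynomial-time algorithm that returns a feasible set $S$ with
\[
\E[f(S)]\le\gamma\Bigl(1+\frac kK\Bigr)F\qquad\text{and}\qquad\E[D_j(S)]\le\E[\min(\Pi_j,b_j)]\quad\text{for every client }j.
\]
\end{theorem}

We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:top}, construct the samplers in Section~\ref{sec:samplers}, and combine them in Section~\ref{sec:results}.

\section{Rounding the Top Level}
\label{sec:top}

\subsection{Overview of the Algorithm}

We represent each hub $Q$ by an interval $[0,\gamma y_Q)$, and let $\Omega$ be the disjoint union of these intervals, with Lebesgue measure. Client $j$ claims the initial part $[0,\gamma x_{jQ})$ of each interval, of total measure $\gamma$. List these parts in nondecreasing order of $\ell_{jQ}$, and let $N_j\subseteq\Omega$ be the first unit of measure in the list, taken as a union of half-open intervals. Let $R_j$ and $C_j$ be the maximum and the average of $\ell_{jQ}$ over $N_j$. Then
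\[
R_j=\int_0^\infty\mathbf 1[X_j(\tau)<1]\,d\tau,\qquad C_j=\int_0^\infty(1-X_j(\tau))_+\,d\tau,
\]
and so
\begin{equation}
\label{eq:bj}
b_j=2R_j+C_j+\Lambda_j,\qquad\text{where}\qquad\Lambda_j=\int_{R_j}^\infty(\gamma-X_j(\tau))\,d\tau.
\end{equation}
The algorithm is given in Figure~\ref{fig:top}.

\begin{figure}[h]
\begin{framed}
\noindent{\bf Clustered Rounding of Hubs}
\begin{itemize}[itemsep=0ex,topsep=0.5ex]
\item Scan the clients $w$ in nondecreasing order of $R_w+C_w$. If $N_w$ is disjoint from all cells created so far, make it a \emph{cell} with \emph{center} $w$.
\item Cut the rest of $\Omega$ into cells of measure at most $1$, which have no center.
\item Independently for each cell $U$, do the following with probability equal to the measure of $U$:
\begin{itemize}[itemsep=0ex,topsep=0ex]
\item Choose a uniformly random point of $U$, and let $Q$ be its hub.
\item Run the sampler of $Q$ with fresh randomness, and open the set it returns.
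\item If $U$ has a center $w$, also open the path $P_{wQ}$.
\end{itemize}
\end{itemize}
\end{framed}
\caption{The rounding of the top level}
\label{fig:top}
\end{figure}

At least one cell has measure $1$, so the output is feasible. Each hub $Q$ is chosen $\gamma y_Q$ times in expectation. Hence \eqref{eq:sampler-cost} and \eqref{eq:repair} bound the expected opening cost by
\[
\gamma F+\frac kK\sum_Q\gamma y_Qf(Q)\le\gamma\Bigl(1+\frac kK\Bigr)F.
\]

\subsection{Analysis of the Connection Cost}

For random variables with values in $[0,\infty]$, write $Y\preceq Y'$ if $\E[\min(Y,a)]\le\E[\min(Y',a)]$ for every real $a\ge0$. This holds in particular if $\Pr[Y>\tau]\le\Pr[Y'>\tau]$ for all $\tau$. The relation is transitive and is preserved by mixtures. It is also preserved by taking the minimum with an independent variable, as we see by conditioning on that variable.

Fix a client $j$. For a cell $U$, let $Y_U$ be the connection cost of $j$ to the facilities opened by $U$, with $Y_U=\infty$ if there are none. These variables are independent, and $D_j(S)\le\min_UY_U$.

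We compare $Y_U$ with a simpler variable $V_U$. If the cell chooses a hub $Q$ used by $j$, let $V_U$ equal $\ell_{jQ}$ with probability $\eta\theta_{jQ}$, and $\kappa\ell_{jQ}$ with probability $(1-\eta)\theta_{jQ}$. In all other cases let $V_U=\infty$. Inequality \eqref{eq:sampler-gain} says that, given $Q$, the connection cost of $j$ to the sampler's output is $\preceq V_U$. Put $Z_U(\tau)=\Pr[V_U\le\tau]$, and let $\Pi_U$ be independent variables with $\Pr[\Pi_U>\tau]=e^{-Z_U(\tau)}$. Since $1-z\le e^{-z}$,
\begin{equation}
\label{eq:cell}
Y_U\preceq V_U\preceq\Pi_U.
\end{equation}
Moreover, $\sum_UZ_U(\tau)=\eta X_j(\tau)+(1-\eta)X_j(\tau/\kappa)$, so $\min_U\Pi_U$ has the distribution of $\Pi_j$. It remains to show that one of the cells also supplies the backup distance.

\begin{lemma}
\label{lem:backup}
Some cell $U$ satisfies $Y_U\preceq\min(\Pi_U,b_j)$.
\end{lemma}

\begin{proof}
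By construction, there is a cell $U=N_w$ that meets $N_j$ and has $R_w+C_w\le R_j+C_j$; possibly $w=j$. Let $b=R_j+R_w+C_w+\Lambda_j$. By \eqref{eq:bj} we have $b\le b_j$, so it suffices to prove $Y_U\preceq\min(\Pi_U,b)$. We write $V=V_U$ and $Z=Z_U$.

Let $\delta$ be the minimum of $\ell_{jQ}+\ell_{wQ}$ over the hubs $Q$ that are used by $j$ and have a point in $U$. The triangle inequality through $t_Q$, and the fact that $U$ meets $N_j$, give
\[
d(j,w)\le\delta\le R_j+R_w.
\]
If the cell chooses $Q$, then $j$ can use the path $P_{wQ}$ at cost at most $B=\delta+\ell_{wQ}$. Conditioning on $Q$, we obtain $Y_U\preceq Y$, where $Y=\min(V,B)$. Note that $\E[B]=\delta+C_w$ and $\Pr[Y>\tau]\le e^{-Z(\tau)}$. If $\delta+R_w\le b$, then $Y\le b$ always, and we are done. So assume that $\delta+R_w>b$.

For $a\le b$, the inequality $\E[\min(Y,a)]\le\E[\min(\Pi_U,b,a)]$ follows from the tail bound. For $a>b$, it is enough to show that $\E[Y]\le\int_0^be^{-Z(\tau)}d\tau$. Let $W(\tau)=\Pr[V\le\tau\text{ and }B\le\tau]$. Since $Y\le B-\int_0^b\mathbf 1[V\le\tau<B]\,d\tau$,
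\begin{equation}
\label{eq:meanY}
\E[Y]\le\delta+C_w-\int_0^bZ(\tau)\,d\tau+\int_0^bW(\tau)\,d\tau.
\end{equation}
If $V$ is finite, then $j$ uses the chosen hub $Q$, and so $B\ge2\delta-\ell_{jQ}$ by the definition of $\delta$. Therefore $W(\tau)\le\gamma\sum_{Q:\ \ell_{jQ}\ge2\delta-\tau}x_{jQ}$, which equals $\gamma-X_j(2\delta-\tau)$ for almost all $\tau$. Also $W(\tau)\le1$. We substitute $\sigma=2\delta-\tau$. Since $2\delta-b>\delta-R_w$ and $\delta-R_w\le R_j$,
\[
\int_0^bW(\tau)\,d\tau\le\int_{\delta-R_w}^\infty\min\bigl(1,\gamma-X_j(\sigma)\bigr)\,d\sigma\le(R_j+R_w-\delta)+\Lambda_j=b-\delta-C_w.
\]
Now \eqref{eq:meanY} gives $\E[Y]\le\int_0^b(1-Z(\tau))\,d\tau\le\int_0^be^{-Z(\tau)}d\tau$.
\end{proof}

We apply Lemma~\ref{lem:backup} to one cell and \eqref{eq:cell} to each of the others in turn. This gives $D_j(S)\preceq\min(\Pi_j,b_j)$. Letting $a\to\infty$ in the definition of $\preceq$ completes the proof of Theorem~\ref{thm:reduction}.

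\section{Rounding Below a Hub}
\label{sec:samplers}

We now fix a hub $Q$ and give two procedures for choosing facilities below it. Neither depends on a particular client. In the analysis we fix a client $j$ that uses $Q$, and abbreviate
\[
t=t_Q,\qquad h=h_Q,\qquad\theta=\theta_{jQ},\qquad\ell=\ell_{jQ}.
\]

\subsection{Independent Rounding}

The first procedure is that of \cite{GKR00,BR12}, and works for every $k$. We keep the root of $\cT_Q$, and keep each child $u$ of a kept node $v$ independently with probability $y_u/y_v$. The set $S$ consists of $Q$ and the first facility of every kept node. A node $v$ is kept with probability $y_v/y_Q$, so \eqref{eq:sampler-cost} holds.

\begin{lemma}
\label{lem:independent}
For every $b\ge0$, independent rounding satisfies
\[
\E[(b-D_j(S))_+]\ge\theta\bigl[c_k(b-\ell)_++(1-c_k)(b-\ell-2h)_+\bigr].
\]
In particular, it is a $(c_k,3)$-sampler.
\end{lemma}

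\begin{proof}
For a threshold $\tau$, let $m_v(\tau)$ be the sum of $x_{jP}$ over the leaves $P$ in the subtree of $v$ with $\ell_j(P)\le\tau$. Then $m_v(\tau)\le x_{jv}\le y_v$. We claim that if $v$ begins at level $a$ and is kept, then one of these leaves is kept with probability at least $c_am_v(\tau)/y_v$. This is clear for $a=1$. For $a>1$, independence, induction and concavity show that the probability is at least
\[
1-\prod_{u\text{ child of }v}\Bigl(1-\frac{y_u}{y_v}\cdot\frac{c_{a-1}m_u(\tau)}{y_u}\Bigr)\ge1-e^{-c_{a-1}m_v(\tau)/y_v}\ge c_a\frac{m_v(\tau)}{y_v}.
\]
Thus $\Pr[D_j(S)\le\tau]\ge c_km(\tau)$, where $m(\tau)=m_Q(\tau)/y_Q\le1$.

Next, $Q$ contains a path of inner length $h$, whose first facility is within distance $h$ of $t$. Hence $D_j(S)\le d(j,t)+2h\le\ell_j(P)+2h$ for every leaf $P$. So $\Pr[D_j(S)\le\tau]=1$ whenever $m(\tau-2h)>0$. In either case,
\[
\Pr[D_j(S)\le\tau]\ge c_km(\tau)+(1-c_k)m(\tau-2h).
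\]
Integrating over $[0,b]$ gives
\[
\E[(b-D_j(S))_+]\ge\sum_P\frac{x_{jP}}{y_Q}\bigl[c_k(b-\ell_j(P))_++(1-c_k)(b-\ell_j(P)-2h)_+\bigr],
\]
and the inequality follows by convexity. The last statement holds because $h\le\ell$.
\end{proof}

\subsection{Iterative Rounding}

For the rest of this section, $k=2$. We identify the leaves $(i,t)$ of $\cT_Q$ with a set $I$ of level-one facilities. Each $i\in I$ satisfies $d(i,t)\ge h$.

Independent rounding is weakest when $h$ is close to $\ell$, that is, when the facilities used by $j$ lie near $j$ and far from $t$. The procedure in Figure~\ref{fig:iter} handles this case. It adapts \cite{BGH26a} by ranking the substitutes for a facility according to the length of the route to $t$ through them.

\begin{figure}[h]
\begin{framed}
\noindent{\bf Iterative Rounding}
\begin{itemize}[itemsep=0ex,topsep=0.5ex]
\item Set $S\gets Q$, and $z_i\gets y_i/y_Q$ for $i\in I$.
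\item While some $i\in I$ has $z_i>0$:
\begin{itemize}[itemsep=0ex,topsep=0ex]
\item Give a dummy element $\bot$ the mass $z_\bot=(1-\sum_{i\in I}z_i)_+$, and let $N=z_\bot+\sum_{i\in I}z_i$. Ignore elements of mass zero.
\item For each $i\in I$, list the elements $r\in I$ in nondecreasing order of $d(i,r)+d(r,t)$, with $i$ first, and append $\bot$. Let $q_{ri}\in[0,1]$ be the fraction of $z_r$ that lies in the first unit of mass of this list.
\item Choose $r\in I\cup\{\bot\}$ with probability $z_r/N$. If $r\ne\bot$, add $r$ to $S$.
\item Set $z_i\gets(1-q_{ri})z_i$ for every $i\in I$.
\end{itemize}
\item Return $S$.
\end{itemize}
\end{framed}
\caption{The iterative rounding below a hub}
\label{fig:iter}
\end{figure}

The triangle inequality allows us to put $i$ first in its own list, and so $q_{ii}=1$. If $z_\bot>0$, then all $q_{ri}$ equal $1$ and the round is the last one. Hence there are at most $|I|$ rounds. By construction,
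\begin{equation}
\label{eq:unit}
\sum_rz_rq_{ri}=1.
\end{equation}
Thus in each round the expected decrease of $z_i$ is $z_i/N$, which is the probability of choosing $i$. So $i$ is chosen with overall probability $y_i/y_Q$, and \eqref{eq:sampler-cost} holds.

For the analysis, we maintain numbers $u_i\le z_i$. Initially $u_i=x_{ji}/y_Q$, and $u_i$ is always multiplied by the same factor as $z_i$. Let $\ell_i=d(j,i)+d(i,t)$ and $\ell_\bot=\infty$. Initially $\sum_iu_i=\theta\le1$ and $\sum_iu_i\ell_i=\theta\ell$, and at the end $u=0$.

\begin{lemma}
\label{lem:half}
For every $b\ge0$, iterative rounding satisfies $\E[(b-D_j(S))_+]\ge\frac12\theta(b-\ell)$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $T=\{i\in I:\ell_i\le\tau\}$ and $\sigma=\sum_{i\in T}u_i$. Let $\Psi=1$ if an element of $T$ has been chosen, and $\Psi=\sigma/2$ otherwise. Consider a round in the second case. Choosing $r\in T$ increases $\Psi$ by $1-\sigma/2$, and choosing $r\notin T$ decreases it by $\frac12\sum_{i\in T}u_iq_{ri}$. By $u\le z$ and \eqref{eq:unit}, the expected change is at least
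\[
\frac1N\Bigl(\sigma\Bigl(1-\frac\sigma2\Bigr)-\frac\sigma2\Bigr)\ge0.
\]
Comparing the final and initial values of $\Psi$, we get $\Pr[D_j(S)\le\tau]\ge\frac12\sum_{i:\ \ell_i\le\tau}x_{ji}/y_Q$. Integrating over $\tau\in[0,b]$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:iterative}
For every $b\ge0$, iterative rounding satisfies $\E[(b-D_j(S))_+]\ge\theta(b-2\ell+h)$.
\end{lemma}

\begin{proof}
Let $s_i=\ell_i-h\ge d(j,i)$ and $v_i=\ell_i+s_i$. At any time, let $a$ be the minimum of $b$ and the lengths $\ell_r$ of the elements chosen so far. We show that the potential
\[
\Phi=a-\sum_{i\in I}u_i(a-v_i)_+
\]
does not increase in expectation. This suffices, since initially $\Phi\le b-\theta(b-2\ell+h)$, and at the end $\Phi=a\ge\min(b,D_j(S))$.

Consider one round. Let $T=\{i:u_i>0,\ v_i<a\}$, and put
\[
\sigma=\sum_{i\in T}u_i,\qquad V=\sum_{i\in T}u_iv_i,\qquad\Gamma=\sum_{i\in T}u_is_i,
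\]
so that $\Phi=V+(1-\sigma)a$. If $r$ is chosen, then $a$ becomes $a_r=\min(a,\ell_r)$. The new potential $\Phi_r$ satisfies $\Phi_r\le\ell_r$, and also
\[
\Phi_r\le a_r-\sum_{i\in T}u_i(1-q_{ri})(a_r-v_i)\le\Phi+\sum_{i\in T}u_iq_{ri}(a_r-v_i).
\]
Let $z'_r=z_r-u_r$ for $r\in T$, and $z'_r=z_r$ otherwise. We use the first bound with weight $u_r$ for $r\in T$, and the second with weight $z'_r\ge0$. This gives
\begin{equation}
\label{eq:drift}
\sum_rz_r(\Phi_r-\Phi)\le V-\Gamma-\sigma\Phi+\sum_{i\in T}u_i\sum_rz'_rq_{ri}(a_r-v_i).
\end{equation}

Fix $i\in T$, and let $g_i$ be the maximum of $a_r-v_i$ over the elements $r$ with $z_rq_{ri}>0$. Clearly $g_i\le a-v_i$. Suppose that $m\in T$ has $q_{mi}<1$. Then each such $r$ comes no later than $m$ in the list of $i$, so $r\ne\bot$ and
\[
\ell_r\le d(j,i)+d(i,r)+d(r,t)\le d(j,i)+d(i,m)+d(m,t)\le2s_i+\ell_m=v_i+s_m.
\]
Hence $g_i\le s_m$ for every such $m$. By \eqref{eq:unit}, we have $\sum_rz'_rq_{ri}=(1-\sigma)+\sum_{m\in T}u_m(1-q_{mi})$. Since $s_m\ge0$, it follows that
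\[
\sum_rz'_rq_{ri}(a_r-v_i)\le(1-\sigma)g_i+\sum_{m\in T}u_m(1-q_{mi})g_i\le(1-\sigma)(a-v_i)+\Gamma.
\]
The right side of \eqref{eq:drift} is therefore at most
\[
V-\Gamma-\sigma\bigl(V+(1-\sigma)a\bigr)+(1-\sigma)(\sigma a-V)+\sigma\Gamma=-(1-\sigma)\Gamma\le0.\qedhere
\]
\end{proof}

\subsection{Combining the Two Procedures}

The quantity $h$ enters Lemmas~\ref{lem:independent} and~\ref{lem:iterative} with opposite signs. We choose the mixture in which it cancels.

\begin{theorem}
\label{thm:sampler}
Let $k=2$ and $\eta=\frac e{e+2}$. Running independent rounding with probability $\eta$, and iterative rounding otherwise, is an $(\eta,2)$-sampler.
\end{theorem}

\begin{proof}
Both procedures satisfy \eqref{eq:sampler-cost}. Let $G=\E[(b-D_j(S))_+]$, and recall that $c_2=1-1/e$. Lemmas~\ref{lem:independent} and~\ref{lem:half} give
\[
G\ge\theta\Bigl(\eta\Bigl(1-\frac1e\Bigr)+\frac{1-\eta}2\Bigr)(b-\ell)=\theta\eta(b-\ell).
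\]
Since $2\eta/e=1-\eta$, Lemmas~\ref{lem:independent} and~\ref{lem:iterative} give
\[
G\ge\theta\Bigl(\eta\Bigl(b-\ell-\frac{2h}e\Bigr)+(1-\eta)(b-2\ell+h)\Bigr)=\theta\bigl(\eta(b-\ell)+(1-\eta)(b-2\ell)\bigr).
\]
The first bound proves \eqref{eq:sampler-gain} for $\ell\le b\le2\ell$, and the second proves it for $b\ge2\ell$. For $b\le\ell$ it holds because $G\ge0$.
\end{proof}

\section{Two-Level and Multilevel Facility Location}
\label{sec:results}

It remains to compare $\E[\min(\Pi_j,b_j)]$ with $L_j$. We reduce this to two numerical inequalities. For $0\le x\le A$, define
\[
g(x,A)=e^{-\eta x}-e^{-\eta A}+\kappa\bigl(e^{-\eta A-(1-\eta)x}-e^{-A}\bigr),
\]
and for $0\le x\le\gamma$, define
\[
H_1(x)=g(x,\gamma),\qquad H_2(x)=g\bigl(\min(x,1),1\bigr)+e^{-1}g\bigl((x-1)_+,\gamma-1\bigr).
\]

\begin{lemma}
\label{lem:routing}
Let $1<\gamma\le3$, and suppose that some convex combination $H$ of $H_1$ and $H_2$ satisfies
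\begin{equation}
\label{eq:conditions}
H(0)+3e^{-\gamma}\le\gamma\qquad\text{and}\qquad H(1)+2e^{-\gamma}\le\gamma-1.
\end{equation}
Then $\E[\min(\Pi_j,b_j)]\le\gamma L_j$ for every client $j$.
\end{lemma}

\begin{proof}
For $s\in[0,\gamma)$, let $\lambda(s)=\min\{\tau:X_j(\tau)>s\}$. Thus $\lambda(s)>\tau$ if and only if $s\ge X_j(\tau)$. Take two independent Poisson processes on $[0,\gamma)$, of \emph{cheap} points with rate $\eta$ and of \emph{costly} points with rate $1-\eta$. A point at $s$ has value $\lambda(s)$ times its multiplier, which is $1$ for a cheap point and $\kappa$ for a costly one. The minimum value has the distribution of $\Pi_j$.

To \emph{search} an interval, we select its leftmost cheap point, or its leftmost costly point if it has no cheap one. Suppose that we search $[0,A)$. We select a cheap point at a position $s\ge x$ with probability $e^{-\eta x}-e^{-\eta A}$, and a costly one with probability $e^{-\eta A}(e^{-(1-\eta)x}-e^{-(1-\eta)A})$. Weighted by the multipliers, these add up to $g(x,A)$.

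Consider two rules. The first searches $[0,\gamma)$. The second searches $[0,1)$ and, if this interval has no point, searches $[1,\gamma)$. Both fail only if there is no point at all, which has probability $e^{-\gamma}$. In that case we pay $b_j$, and otherwise we pay the value of the selected point. Writing $\lambda(s)=\int_0^\infty\mathbf 1[s\ge X_j(\tau)]\,d\tau$, we obtain
\[
\E[\min(\Pi_j,b_j)]\le\int_0^\infty\bigl(H(X_j(\tau))+e^{-\gamma}\beta(X_j(\tau))\bigr)\,d\tau
\]
for $H=H_1$ and $H=H_2$, and hence for every convex combination.

It now suffices to show that $H(x)+e^{-\gamma}\beta(x)\le\gamma-x$ on $[0,\gamma]$. The function $H$ is convex on $[0,1]$ and on $[1,\gamma]$, so we need only check endpoints. For the first interval, with $\beta(x)=3-x$, these are the two conditions \eqref{eq:conditions}. For the second, with $\beta(x)=\gamma-x$, the inequality at $x=1$ follows from \eqref{eq:conditions} and $\gamma-1\le2$, and at $x=\gamma$ both sides vanish.
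\end{proof}

\subsection{Two Levels}

\begin{theorem}
\label{thm:two}
For every fixed $\epsilon>0$, there is a randomized polynomial-time algorithm for metric two-level facility location whose expected cost is at most $(1.635+\epsilon)\OPT$.
\end{theorem}

\begin{proof}
Take $K=\lceil4/\epsilon\rceil$, $\gamma=1.635$, and the $(\frac e{e+2},2)$-samplers of Theorem~\ref{thm:sampler}. Lemma~\ref{lem:num-two} of the Appendix verifies \eqref{eq:conditions} for $H=\frac16H_1+\frac56H_2$. By Theorem~\ref{thm:reduction} and Lemmas~\ref{lem:routing} and~\ref{lem:relax}, the expected cost is at most
\[
\gamma\Bigl(1+\frac2K\Bigr)F+\gamma\sum_jL_j\le(\gamma+\epsilon)\OPT.\qedhere
\]
\end{proof}

\subsection{Three or More Levels}

\begin{theorem}
\label{thm:many}
Let $k\ge3$ and $\epsilon>0$ be fixed, and let $\gamma_k\in(1,3)$ solve $\gamma=1+2e^{-c_k\gamma}$. There is a randomized polynomial-time algorithm for metric $k$-level facility location whose expected cost is at most $(\gamma_k+\epsilon)\OPT$.
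\end{theorem}

\begin{proof}
Take $K=\lceil3k/\epsilon\rceil$, $\gamma=\gamma_k$, and the $(c_k,3)$-samplers of Lemma~\ref{lem:independent}. Lemma~\ref{lem:num-many} of the Appendix verifies \eqref{eq:conditions} for $H=H_1$. We conclude as in Theorem~\ref{thm:two}.
\end{proof}

From $c_3\approx0.46854$, $c_4\approx0.37408$ and $c_5\approx0.31208$, we obtain $\gamma_3<1.844$, $\gamma_4<1.961$ and $\gamma_5<2.054$. These are the values in Table~\ref{tab:ratios}.

\appendix

\section{Deferred Proofs and Numerical Estimates}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Take an optimal solution. For each open facility below level $k$, fix a successor on a shortest route through open facilities to level $k$. We may assume that each client follows these successors from its first facility. The paths used by the clients then form disjoint trees, each rooted at a facility of level $k$.

For each tree, let $Q$ consist of its $K$ most expensive facilities (all of them, if there are fewer), together with one of its paths of smallest inner length. Then $Q$ is a hub. Every other facility of the tree costs at most $f(Q)/K$, and every path of the tree has inner length at least $h_Q$. So all paths of the tree are eligible for $Q$.

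In $\cT_Q$, set $y_v=1$ on the suffixes of these paths, and $x_{jv}=1$ on the suffixes of the path of each client $j$ served by the tree. Set all other variables to zero. This solution is feasible. Each facility in use begins exactly one suffix with $y_v=1$ and is paid for once, so the cost is at most $\OPT$.
\end{proof}

\begin{lemma}
\label{lem:num-two}
Let $\eta=\frac e{e+2}$, $\kappa=2$ and $\gamma=1.635$. Then $H=\frac16H_1+\frac56H_2$ satisfies \eqref{eq:conditions}.
\end{lemma}

\begin{proof}
Let $\rho=e^{-1-\eta(\gamma-1)}$. Truncated to four decimal places,
\[
e^{-1}=0.3678\ldots,\quad e^{-\eta}=0.5620\ldots,\quad e^{-\eta\gamma}=0.3898\ldots,\quad e^{-\gamma}=0.1949\ldots,\quad\rho=0.2551\ldots
\]
Therefore
\begin{align*}
H_1(0)+3e^{-\gamma}&=1+e^{-\eta\gamma}+e^{-\gamma}<1.5849,\\
H_2(0)+3e^{-\gamma}&=1+e^{-\eta}-e^{-1}+\rho+e^{-\gamma}<1.6445,\\
H_1(1)+2e^{-\gamma}&=e^{-\eta}-e^{-\eta\gamma}+2\rho<0.6827,\\
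H_2(1)+2e^{-\gamma}&=e^{-1}+\rho<0.6231.
\end{align*}
Averaging with weights $\frac16$ and $\frac56$ gives $H(0)+3e^{-\gamma}<1.6346$ and $H(1)+2e^{-\gamma}<0.6331$.
\end{proof}

\begin{lemma}
\label{lem:num-many}
Let $k\ge3$, $\eta=c_k$, $\kappa=3$ and $\gamma=\gamma_k$. Then $H_1$ satisfies \eqref{eq:conditions}.
\end{lemma}

\begin{proof}
We have $H_1(0)+3e^{-\gamma}=1+2e^{-\eta\gamma}=\gamma$, which is the first condition. The second reads
\[
e^{-\eta}-e^{-\eta\gamma}+3e^{-\eta\gamma-1+\eta}-e^{-\gamma}\le2e^{-\eta\gamma}.
\]
Put $u=\eta(\gamma-1)$. After multiplication by $e^{\eta\gamma}$, this becomes
\begin{equation}
\label{eq:many}
e^u\le3(1-e^{\eta-1})+e^{-(1-\eta)\gamma}.
\end{equation}
For $k=3$ we have $0.468<\eta<0.469$ and $\gamma<1.844$. The left side of \eqref{eq:many} is below $e^{0.396}<1.49$, and the right side exceeds $3(1-e^{-0.531})+e^{-1}>1.6$.

For $k\ge4$ we have $\eta<0.375$, since the sequence $c_k$ is decreasing. The equation for $\gamma$ gives $ue^u=2\eta e^{-\eta}\le0.75e^{-0.375}<0.36e^{0.36}$, and so $u<0.36$. The left side of \eqref{eq:many} is below $1.434$, and the right side exceeds $3(1-e^{-0.625})+e^{-3}>1.44$.
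\end{proof}

\end{document}
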